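\documentclass[10pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\px}{\partial_x}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\st}[1]{[\![\,#1\,]\!]}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Global solutions above the scaling index]{On global well-posedness and persistence for the $k$-generalized KdV equations above the scaling index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the defocusing $k$-generalized Korteweg-de Vries equation, $k\geq 6$ even, is globally well posed in $H^s(\R)$ for every $s$ above the scaling index $(k-4)/2k$, and that its solutions scatter. For the focusing $L^2$-critical equation, $k=4$, we prove global well-posedness in $H^s(\R)$ for every $s>0$ when the mass is smaller than that of the ground state. As an application we show that these solutions persist for all times in the fractional weighted spaces $H^s(\R)\cap L^2(|x|^{2r}dx)$, $0<2r\leq s$.
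\end{abstract}
\maketitle

\section{Introduction}

This work deals with the global behavior of rough real valued solutions of the initial value problem (IVP) for the $k$-generalized Korteweg-de Vries equation
\begin{equation}\label{gkdv}
\begin{cases}
\partial_tu+\px^3u=\mu\,\px(u^{k+1}),\qquad x,t\in\R,\quad k\geq 4,\quad \mu=\pm1,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
with data in $H^s(\R)$ or in the weighted Sobolev spaces
$$
Z_{s,r}=H^s(\R)\cap L^2(|x|^{2r}dx).
$$
Smooth solutions preserve the $L^2$-norm and the energy
$$
E(u)=\int\Big(\frac12(\px u)^2+\frac{\mu}{k+2}\,u^{k+2}\Big)dx .
$$
The equation is invariant under the scaling
\begin{equation}\label{scal}
u^{(N)}(x,t)=N^{-2/k}\,u(x/N,t/N^3),
\end{equation}
which preserves the norm of $\dot H^{s_k}(\R)$, where
$$
s_k=\frac{k-4}{2k}.
$$
We denote by $U(t)=e^{-t\px^3}$ the Airy group.

The local theory reaches the index $s_k$. We shall use the following part of it, due to Kenig, Ponce and Vega.

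\begin{TA}$($\cite{KPV}$)$
Let $k\geq4$ and $s>s_k$. For each $u_0\in H^s(\R)$ there exist $T=T(\|u_0\|_{H^s})>0$ and a solution $u\in C([-T,T]:H^s(\R))$ of \eqref{gkdv}, unique in an auxiliary class, which depends continuously on $u_0$. If $u_0\in H^{s'}(\R)$ with $s'>s$, then $u\in C([-T,T]:H^{s'}(\R))$.
\end{TA}

Persistence of polynomial weights goes back to Kato \cite{Ka}. For fractional weights it was obtained by Nahas, and with a simpler proof by Fonseca, Linares and Ponce.

\begin{TB}$($\cite{Na}, \cite{FLP2}$)$
If in Theorem A one has $u_0\in Z_{s,r}$ with $s\geq 2r>0$, then $u\in C([-T,T]:Z_{s,r})$.
\end{TB}

For the modified KdV equation, $k=2$, the analogue of Theorem B was made global in its whole range in \cite{FLP2}. This was possible because global solutions were known at every regularity covered by the local theory of \cite{KPV}. For $k\geq 4$ this is precisely the missing ingredient, and it is missing already without weights.

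One expects global solutions for all $s>s_k$ when the conservation laws control the $H^1$-norm. In the defocusing case with $k=4$ this was proved by Dodson \cite{Do2}, even for $s=0$. Two cases remain:

\smallskip
(D) $\;\mu=1$ and $k\geq 6$ is even;

(F) $\;\mu=-1$, $k=4$ and $\|u_0\|_2\leq m\|Q\|_2$ with $m<1$.
\smallskip

\noindent Here $Q(x)=3^{1/4}\,\mathrm{sech}^{1/2}(2x)$ is the ground state. The first result below the energy space in case (F) is due to Fonseca, Linares and Ponce \cite{FLP1}, who treated $s>3/4$. Farah \cite{Fa} reached $s>3/5$. As far as we know, the best available results are the following.

\begin{TC}
{\rm(i)} $($\cite{MSWX}$)$ In case {\rm(F)} the IVP \eqref{gkdv} is globally well posed in $H^s(\R)$ for $s>6/13$.

{\rm(ii)} $($\cite{FaLP}, \cite{FLPV}$)$ In case {\rm(D)} it is globally well posed in $H^s(\R)$ for $s>4(k-1)/5k$, and solutions with data in $H^1(\R)$ scatter.
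\end{TC}

Our main results cover the whole range $s>s_k$. We state them for $s<1$, since global existence for $s\geq1$ is classical.

\begin{theorem}\label{T1}
Let $\mu=1$, let $k\geq6$ be even and let $s_k<s<1$. Then the IVP \eqref{gkdv} is globally well posed in $H^s(\R)$. There is $C=C(k,s)$ such that
\begin{equation}\label{poly}
\sup_{t\in\R}\|u(t)\|_{H^s}+\|u\|_{L^6_tL^\infty_x(\R^2)}\leq C(1+\|u_0\|_{H^s})^C .
\end{equation}
Moreover, there exist $u_\pm\in H^s(\R)$ such that
$$
\lim_{t\to\pm\infty}\|u(t)-U(t)u_\pm\|_{H^s}=0 .
$$
\end{theorem}

\begin{theorem}\label{T2}
Let $\mu=-1$, $k=4$ and $0<s<1$. If $u_0\in H^s(\R)$ and $\|u_0\|_2<\|Q\|_2$, then the solution of \eqref{gkdv} is global, and for every $\gamma>0$
$$
\|u(t)\|_{H^s}\leq C(1+|t|)^{\gamma},\qquad C=C(s,\gamma,\|u_0\|_2,\|u_0\|_{H^s}).
$$
\end{theorem}

As an application we obtain the global version of Theorem B, together with a growth rate.

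\begin{theorem}\label{T3}
Assume in Theorem \ref{T1} or Theorem \ref{T2} that $u_0\in Z_{s,r}$ with $s\geq2r>0$. Then $u\in C(\R:Z_{s,r})$ and
$$
\|\,|x|^ru(t)\|_2\leq C(1+|t|)^{r+\gamma}.
$$
Here $\gamma=0$ in the case of Theorem \ref{T1}, $\gamma>0$ is arbitrary in the case of Theorem \ref{T2}, and $C$ does not depend on $t$.
\end{theorem}

\underline{Remarks}: (a) Theorems \ref{T1} and \ref{T2} cover the range of the local theory of \cite{KPV}, except for the endpoint $s=s_k$. For instance, for $k=6$ the condition $s>2/3$ becomes $s>1/6$. No smallness, symmetry or a priori bound is assumed in Theorem \ref{T1}.

(b) Our method does not reach $s=s_k$, and it does not give scattering in case (F). Both questions remain open.

(c) The condition on the mass in Theorem \ref{T2} is sharp, since there is a solution with the mass of $Q$ which blows up \cite{MMR}. The condition $s\geq 2r$ is the natural one for persistence, see \cite{ILP}. The rate $|t|^r$ is that of the free evolution.

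(d) The scattering result in \cite{FLPV} is proved by compactness. The polynomial bound \eqref{poly} on the space-time norm appears to be new even for smooth data.

\smallskip
Let us describe the argument. As in the I-method \cite{CKSTT}, we follow the energy of the frequencies below $N$. The proofs of global existence in Theorem C add up the increments of such an energy over many short time intervals, and this limits the range of $s$.

We estimate the total increment at once. A wave of frequency $N$ moves to the left with speed $3N^2$, so it crosses the low frequencies only once. We measure these crossings, and those between waves of comparable frequencies, by a quantity $B_N$ which controls the increment of the energy. Our main estimate bounds $B_N$ by a small multiple of the same quantities at frequencies $\gtrsim N$, \emph{regardless of the length of the time interval}. Iterating it we gain any prescribed power of $N$, so that any polynomial bound for $B_N$ suffices to close the argument. In case (F) the trivial bound will do. In case (D) we prove a polynomial bound which is uniform in time.

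Several ideas come from earlier work. The recursion in the frequency is modeled on Dodson's long time Strichartz estimates \cite{Do1}, which he combined with the I-method in \cite{Do3} for radial solutions of nonlinear Schr\"odinger equations. The bilinear identities are of the type found by Planchon and Vega \cite{PV}. Writing the nonlinear terms as a flux plus a transversal interaction follows Ifrim and Tataru \cite{IT}. In case (D) we use the monotonicity formula of Tao \cite{Tao}, in an interaction form as in \cite{Do2}, and we treat the distant past as in \cite{DM}.

The main estimate is proved in Section 2, and the space-time bound for case (D) in Section 3. Section 4 contains the proofs of the three theorems.

\section{Proof of the main estimate}

From now on we are in case (D) or (F), and we write
$$
s\in(s_k,1),\qquad \sigma=s-s_k,\qquad p=k+1 .
$$
Until the last part of Section 4, $u\in C(\R:H^\infty(\R))$ is a smooth solution. Space-time norms and integrals are taken over $\R\times I$, where $I$ is a compact interval. Implicit constants depend on $k,s,m$, but never on $u$ or $I$.

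Fix an even $\phi\in C_0^\infty(-2,2)$ with $0\leq\phi\leq1$ and $\phi=1$ on $[-1,1]$. For dyadic numbers $N$ let $P_{\leq N}$ be the Fourier multiplier with symbol $\phi(\xi/N)$, let $P_N=P_{\leq N}-P_{\leq N/2}$, and put
$$
u_{\leq N}=P_{\leq N}u,\qquad u_N=P_Nu,\qquad u_{>N}=u-u_{\leq N}.
$$

Let $\tau_zf=f(\cdot+z)$. We write $F\prec f_1\cdots f_n$ if
$$
|F|\leq\int_{\R^n}\prod_j|\tau_{z_j}f_j|\,d\nu(z)
$$
for a positive measure $\nu$ of mass $\lesssim1$, and we set
$$
\st{f_1\cdots f_n}=\sup_{z\in\R^n}\iint\prod_j|\tau_{z_j}f_j|\,dxdt .
$$
A power counts as a repeated factor. By the inequality between arithmetic and geometric means, it does not matter whether equal factors are translated together or separately.

If $b\in C_0^\infty(\R^n)$, the $n$-linear Fourier multiplier $T_b$ with symbol $b$ has an integrable kernel. Hence $T_b(f_1,\dots,f_n)$ is an average of products of translates of the $f_j$, and $T_b(f_1,\dots,f_n)\prec f_1\cdots f_n$. Here and below, averages are taken with respect to complex measures of total variation $\lesssim 1$. We write $\Xi=\xi_1+\dots+\xi_n$.

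Let $L\geq4$ be a dyadic number depending only on $k$, to be fixed in the proof of Proposition \ref{P1}. Put $c_0=(100kL)^{-1}$, let $\delta$ be the largest dyadic number below $c_0/(100k)$, and let $\delta_0=\delta/L$. We shall use the pieces
$$
h=u_{>\delta},\qquad \ell=u_{\leq\delta_0},\qquad \tilde h=u-\ell,\qquad w=\psi(-i\px)u,\qquad w_1=P_1w .
$$
Here $\psi\in C_0^\infty(1/4L,4)$ is real and equal to $1$ on $[1/2L,2]$. Thus $w$ has only positive frequencies, $u_1=2\,\mathrm{Re}\,w_1$, and $w\prec h\prec\tilde h\prec u$.

With $e(f)=(\px f)^2+f^{k+2}$ we define
$$
\ve(u)^2=\sup_{t\in I}\int e(u_{\leq1})\,dx,\qquad
B(u)=\sup_{z\in\R}\iint\Big(u_1^2\,\tau_ze(u_{\leq1/L})+|\px(w\,\tau_z\bar w)|^2\Big)dxdt .
$$
Their versions at frequency $N$ are $\ve_N=\ve(u^{(N)})$ and $B_N=B(u^{(N)})$, computed on $N^3I$. In particular,
\begin{equation}\label{epsN}
\ve_N^2=N^{-2(1-s_k)}\sup_{t\in I}\int e(u_{\leq N})\,dx,\qquad\text{and}\qquad \ve_M\lesssim \frac NM\,\ve_N\quad\text{if } M\leq N .
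\end{equation}
Finally, let
$$
\cB=\cB(u)=\sup_{N\geq\delta_0}N^{3\sigma}B_N ,
$$
which is finite because $u$ is smooth. In this section we assume that
\begin{equation}\label{small}
\ve_N\leq\ve\leq\ve_0\qquad\text{for all }N\geq\delta_0,
\end{equation}
where $\ve_0$ is a small constant. If $M\geq1$, then $u^{(M)}$ also satisfies \eqref{small}, and $\cB(u^{(M)})\leq M^{-3\sigma}\cB$.

Our main estimate is the following.

\begin{proposition}\label{P1}
If \eqref{small} holds, then
\begin{equation}\label{incr}
|E(u_{\leq1}(t))-E(u_{\leq1}(t'))|\lesssim\cB,\qquad t,t'\in I,
\end{equation}
and
\begin{equation}\label{main}
B_1\lesssim\ve^4+\min\big\{\ve^{1/2}\cB,\ |I|,\ \|u\|^{k+2}_{L^{k+2}_{x,t}}\big\}.
\end{equation}
\end{proposition}

We have $\|f\|_\infty^{(k+4)/2}\lesssim\int e(f)$ and $4k/(k+4)\geq2$. So \eqref{small} gives, for $N\geq\delta_0$,
\begin{equation}\label{bern}
\|u_{\leq N}\|_{L^\infty_{x,t}}^k\lesssim\ve^2N^2,\qquad \|u_N\|_{L^\infty_tL^2_x}\lesssim\ve_{2N}N^{-s_k}.
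\end{equation}
We begin by listing the quantities controlled by $\cB$.

\begin{lemma}\label{L1}
One has
\begin{gather}
\|u_N\|_{L^q_tL^\infty_x}\lesssim N^{2/k-3/q}B_N^{1/q},\qquad 6\leq q<\infty,\quad N\geq\delta_0,\label{str}\\
\st{h^2e(\ell)}+\st{h^2u^{k+2}}\lesssim\cB,\label{two}\\
\st{h^2\,\tilde h\,u^{k+1}}\lesssim\ve^{1/2}\cB .\label{three}
\end{gather}
Moreover, if $M_0\geq1$ is a fixed dyadic number, $f=u_{\leq M_0}$ and $g=P_{\leq M_0}h$, then
\begin{equation}\label{null}
\sup_z\|g\,\tau_z\px^3f-\px^2g\,\tau_z\px f\|^2_{L^2_{x,t}}\lesssim_{M_0}\cB .
\end{equation}
\end{lemma}

\begin{proof}
The Gagliardo-Nirenberg inequality applied to $|w_1|^2$ gives
$$
\|w_1\|_\infty^6\lesssim\|w_1\|_2^2\,\|\px|w_1|^2\|_2^2 .
$$
Since $\px|w_1|^2$ is an average of translates of the functions $\px(w\,\tau_z\bar w)$, we obtain $\|u_1\|^6_{L^6_tL^\infty_x}\lesssim\ve^2B_1$. The $L^2_x$ and $L^\infty_x$ norms of $u_1$ are $O(\ve)$. By scaling we deduce \eqref{str}, and also
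$$
\|u_N\|_{L^{k+4}_{x,t}}^{k+4}\lesssim N^{-4s_k}\ve^kB_N,\qquad \st{u_N^2\,e(u_{\leq N/L})}\lesssim N^{-4s_k}B_N .
$$
If $N>\delta$, then $e(\ell)\prec e(u_{\leq N/L})$. Summing in $N$ with the help of $B_N\leq N^{-3\sigma}\cB$, we get
$$
\|\tilde h\|_{L^{k+4}_{x,t}}^{k+4}\lesssim\ve^k\cB,\qquad \st{h^2e(\ell)}\lesssim\cB .
$$
Now \eqref{two} follows from $u=\ell+\tilde h$. For \eqref{three} we use Young's inequality in the form
$$
|\tilde h|\,|u|^{k+1}\lesssim\ve^{1/2}|u|^{k+2}+\ve^{-(k+1)/2}|\tilde h|^{k+2}.
$$

To prove \eqref{null}, write $g$ as the sum of the $u_M$ with $\delta<M\leq M_0$. For each $M$, write $f$ as $u_{\leq M/L}$ plus the $u_{M'}$ with $M/L<M'\leq M_0$. The contribution of $u_{\leq M/L}$ is $\prec u_M\,\px u_{\leq M/L}$, which is controlled by $B_M$. Since $\px u_{M'}$ is an average of translates of $u_{M'}$, it remains to bound
$$
\|u_M\,\tau_z\px^2u_{M'}-\px^2u_M\,\tau_zu_{M'}\|_{L^2_{x,t}}^2 .
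$$
By symmetry and scaling we may take $M'\leq M=1$, with $M'\sim 1$.

If $M'<1/L$, the function inside the norm is $\prec u_1\,\px u_{\leq1/L}$. If $M'\geq 1/L$, it is an average of functions $\px(f_1\px f_2-f_2\px f_1)$, where each $f_j$ is a translate of $w$ or of $\bar w$. When one factor is of each type, this is an average of translates of the $\px(w\,\tau_z\bar w)$. When both are of the same type, we discard the outer derivative by Bernstein's inequality and use the identity
$$
|f_1\px f_2-f_2\px f_1|^2=|\px(f_1\bar f_2)|^2-\px|f_1|^2\,\px|f_2|^2 .
$$
In all cases we obtain the bound $B_1$.
\end{proof}

We say that a function $\cN$ is \emph{admissible} if
$$
\cN=\px(F+F^\sharp)+G,\qquad F\prec h^2u^k,\qquad F^\sharp\prec h\,u^{k+1},\qquad \|G\|_{L^1_{x,t}}\lesssim\cB,
$$
where $F^\sharp$ has spatial frequencies in $\{|\xi|\geq\delta\}$.

\begin{lemma}\label{L2}
Let $b\in C_0^\infty(\R^n)$ vanish where $\max_j|\xi_j|<c_0$. Assume that $n=2k+2$, or that $n=k+2$ and
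\begin{equation}\label{struct}
b(\xi)=\sum_{j=1}^n\xi_j\,\beta(\xi_j^2,\xi)\qquad\text{on }\{\Xi=0\}
\end{equation}
for some $\beta\in C^\infty(\R\times\R^n)$. Then $T_b(u,\dots,u)$ is admissible. If at each point of the support of $b$ two of the $|\xi_j|$ are at least $c_0$, one can take $F^\sharp=0$.
\end{lemma}

\begin{proof}
Take a finite smooth partition of unity subordinate to cubes of side $\delta$ which meet the support of $b$, and consider one of these cubes. Call the index $j$ \emph{high} if $|\xi_j|\geq2\delta$ on the cube. Otherwise $|\xi_j|\leq3\delta$ on the cube. We may assume that $|\xi_1|\geq c_0/2$ on the cube.

Let $f$ and $g$ be as in Lemma \ref{L1}, with $M_0$ large. We may replace $u$ by $g$ in each high entry of $T_b$, and by $f$ in every other entry. By \eqref{bern}, superfluous factors $f$ can be discarded.

If $|\Xi|\geq\delta$ on the cube, we divide the symbol by $\Xi$. This gives a term $\px F^\sharp$, or a term $\px F$ when there are two high indices.

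Otherwise $|\Xi|\leq(n+1)\delta$ on the cube, and by the choice of $\delta$ there is a second high index, say $j=2$. If $n=2k+2$, the term is $\prec h^2u^{k+2}$, and it goes into $G$ by \eqref{two}.

Let then $n=k+2$. Subtracting $\Xi\,\beta(\xi_1^2,\xi)$ from the sum in \eqref{struct}, we find that on the cube
\begin{equation}\label{div}
b=\Xi\,b_1+\sum_{j\geq2}\xi_j(\xi_j^2-\xi_1^2)\,b_j
\end{equation}
with smooth functions $b_j$. The first term is of the form $\px F$.

We can arrange that for each nonzero term in the sum there is a high index different from $1$ and $j$. This is clear if there are three high indices. If only $1$ and $2$ are high, it is clear for $j\geq3$. For $j=2$ we write
$$
\xi_2^2-\xi_1^2=(\xi_2-\xi_1)\Big(\Xi-\sum_{l\geq3}\xi_l\Big).
$$
Since $\xi_l^2-\xi_1^2\neq0$ on the cube for $l\geq 3$, this term can be absorbed in the others.

Consequently each term of the sum in \eqref{div} gives a function which is an average of products of translates of
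$$
g\,\tau_z\px^3f-\px^2g\,\tau_z\px f,\qquad g,\qquad\text{and $k-1$ copies of }f .
$$
As $2k-2\geq k+2$, the Cauchy-Schwarz inequality, \eqref{null} and \eqref{two} bound its $L^1_{x,t}$-norm by $\cB$.
\end{proof}

Next we write the local conservation laws. Let $\kappa\in\{1,1/L\}$ and $v=u_{\leq\kappa}$. Then
$$
\partial_tv+\px^3v=\mu\px(v^p)+\px\cR,\qquad \cR=\mu\big(P_{\leq\kappa}(u^p)-v^p\big).
$$
We introduce the energy density and the two fluxes
\begin{gather*}
H=\tfrac12v_x^2+\tfrac{\mu}{p+1}v^{p+1},\qquad J=3v_x^2+\tfrac{2p\mu}{p+1}v^{p+1},\\
K=\tfrac32v_{xx}^2+2p\mu\,v^{p-1}v_x^2+\tfrac12v^{2p}.
\end{gather*}
A direct computation gives
\begin{equation}\label{laws}
\begin{aligned}
(\partial_t+\px^3)v^2&=\px J+\cN_1,&\qquad\cN_1&=2v\,\px\cR,\\
(\partial_t+\px^3)H&=\px K+\cN_2,&\cN_2&=v_x\,\px^2\cR+\mu v^p\,\px\cR .
\end{aligned}
\end{equation}

We also need the densities $|w_1|^2$, $|w|^2$ and $\mathrm{Im}(\bar w\,\px w)$. Each of them has the form $T_q(u,u)$, with $q$ symmetric and supported in $1/4L\leq|\xi_1|,|\xi_2|\leq4$. The contribution of the nonlinearity to its time derivative is
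$$
\cN_q=2\mu\,T_q(u,\px u^p).
$$

\begin{lemma}\label{L3}
The functions $\cN_1$, $\cN_2$ and $\cN_q$ are admissible, the last one with $F^\sharp=0$. All of them are also $\prec u^{k+2}$.
\end{lemma}

\begin{proof}
The last assertion is clear from \eqref{bern}. For the first one, let $M_0=64L$ and $f=u_{\leq M_0}$. In each expression $u^p$ only enters through $P_{\leq4}(u^p)$, and we split
$$
P_{\leq4}(u^p)=P_{\leq4}(f^p)+\sum_{M>M_0}S_M,\qquad S_M=P_{\leq4}\big(u_{\leq M}^p-u^p_{\leq M/2}\big).
$$

First replace $u^p$ by $f^p$. We obtain multilinear expressions in $u$ with symbols in $C_0^\infty$. These vanish where $\max|\xi_j|<c_0$, because $\cR=0$ when all frequencies are below $\kappa/p$. The term $v^p\px\cR$ is $(2k+2)$-linear, and the others are $(k+2)$-linear.

Put $\phi_j=\phi(\xi_j/\kappa)$. Up to a constant and the factor $\prod_l\phi(\xi_l/M_0)$, the symmetrized symbols of $v\,\px\cR$, $v_x\px^2\cR$ and $\cN_q$ on $\{\Xi=0\}$ are respectively
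$$
\sum_j\xi_j\Big(\phi_j^2-\prod_l\phi_l\Big),\qquad \sum_j\xi_j^3\Big(\phi_j^2-\prod_l\phi_l\Big),\qquad \sum_j\xi_j\,q(\xi_j,-\xi_j).
$$
The functions $\phi(\xi/\kappa)$ and $q(\xi,-\xi)$ are even and constant near the origin, so they are smooth functions of $\xi^2$. Hence \eqref{struct} holds and Lemma \ref{L2} applies. On the support of the symbol of $\cN_q$ two frequencies are at least $c_0$, so in that case $F^\sharp=0$.

It remains to treat the $S_M$. The difference $u_{\leq M}^p-u^p_{\leq M/2}$ is a sum of products of $u_M$ and $k$ further factors. If we replace all these factors by $u_{\leq\delta M}$, the product has frequencies larger than $M/4>8$, and $P_{\leq4}$ annihilates it. Therefore
$$
S_M\prec u_M\,u_{>\delta M}\,u_{\leq M}^{k-1}.
$$
In the same way $\sum_MS_M=P_{\leq4}(u^p-f^p)\prec h^2u^{k-1}$.

In $\cN_1$ we write $v\,\px\cR=\px(v\cR)-v_x\cR$. The contribution of $\sum_M S_M$ to the first of these terms is of the form $\px F$. All the other contributions of $S_M$ to $\cN_1$, $\cN_2$ and $\cN_q$ are $\prec e(u_{\leq4})^{1/2}S_M$. Their $L^1_{x,t}$-norms are thus bounded by a constant times
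$$
\st{u_M^2\,e(u_{\leq M/L})}^{1/2}\;\st{u_{>\delta M}^2\,u_{\leq M}^{2k-2}}^{1/2}.
$$
The first bracket is $\lesssim M^{-4s_k}B_M$. The second one is invariant under \eqref{scal}. By \eqref{two} and \eqref{bern} applied to $u^{(M)}$, it is $\lesssim\cB(u^{(M)})$. So the product is $\lesssim M^{-3\sigma}\cB$, and we can sum in $M$.
\end{proof}

We shall use the following identity several times. Suppose that
$$
(\partial_t+\px^3)\rho=\px j+\cN,\qquad (\partial_t+\px^3)\rho'=\px j'+\cN',
$$
where the primes in $\rho'$, $j'$, $\cN'$ are labels. Let $\alpha$ be a bounded function whose derivative $\dot\alpha$ is a finite measure. Then
\begin{equation}\label{inter}
\begin{aligned}
\frac{d}{dt}\iint\alpha(x-y)\rho(x)\rho'(y)\,dxdy
&=\iint\dot\alpha(x-y)\big[\rho(x)j'(y)-j(x)\rho'(y)\big]dxdy\\
&\quad+\iint\alpha(x-y)\big[\cN(x)\rho'(y)+\rho(x)\cN'(y)\big]dxdy,
\end{aligned}
\end{equation}
since the terms with three derivatives cancel.

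Suppose that $\cN=\px(F+F^\sharp)+G$. Integrating by parts, its contribution to the time integral of \eqref{inter} is bounded by a constant, depending on $\|\alpha\|_\infty$ and the mass of $\dot\alpha$, times
\begin{equation}\label{err}
\st{(F+F^\sharp)\,\rho'}+\|G\|_{L^1_{x,t}}\|\rho'\|_{L^\infty_tL^1_x}.
\end{equation}
The same applies to $\cN'$.

We also fix a real even Schwartz function $\chi$ with $\chi(0)=1$ and $\widehat\chi$ supported in $[-\delta/4,\delta/4]$.

\medskip
\underline{Proof of Proposition \ref{P1}}:

The estimate \eqref{incr} follows by integrating the second law in \eqref{laws} with $\kappa=1$. The bound $B_1\lesssim\ve^4|I|$ follows from \eqref{bern}. For the other two bounds in \eqref{main} we consider separately the two terms in $B_1$.

\smallskip
\emph{The first term.} Let $v=u_{\leq1/L}$. Put $\lambda=0$ in case (D), and $\lambda=\|v\|^4_{L^\infty_{x,t}}\lesssim\ve^2$ in case (F). In both cases the density $\widetilde H=H+\lambda v^2$ satisfies
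$$
\widetilde H\simeq e(v)+\lambda v^2,\qquad \int\widetilde H\,dx\lesssim\ve^2 .
$$
In case (F) we have used here that $\|v\|_2\leq\|Q\|_2$. Let
$$
a=\sup_z\iint|\px w_1|^2\,\tau_z\widetilde H\,dxdt .
$$
This quantity is finite. Since $|w_1|^2\prec|\px w_1|^2$, it dominates the first term in $B_1$.

We apply \eqref{inter} with $\alpha$ a translate of the Heaviside function and
$$
\rho=|w_1|^2,\qquad j=3|\px w_1|^2,\qquad \rho'=\widetilde H,\qquad j'=K+\lambda J .
$$
The functional on the left of \eqref{inter} is $O(\ve^4)$. By Bernstein's inequality and \eqref{bern}, $|j'|$ is bounded by $C(L^{-2}+\ve^2)$ times an average of translates of $\widetilde H$. Here $C$ and the mass of the averaging measure depend only on $k$, and not on $L$. Hence
$$
3a\leq C(k)(L^{-2}+\ve^2)\,a+O(\ve^4)+\text{errors},
$$
where the errors are given by \eqref{err}. We now fix $L$ large, and then $\ve_0$ small, so that the first term on the right is at most $a$.

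By Lemma \ref{L3} the errors are bounded by a constant times
$$
\ve^2\cB+\st{h^2\cdot h\,u^{k+1}}+\st{h^2u^k\,\widetilde H}.
$$
To estimate the last term we use $\widetilde H\lesssim v_x^2+\ve^2v^2$, $\;u=\ell+\tilde h$ and $v=\ell+P_{\leq1/L}\tilde h$. This gives
$$
\st{h^2u^k\,\widetilde H}\lesssim\ve^2\st{h^2u^{k+2}}+\|\ell\|_{L^\infty_{x,t}}^k\st{h^2(\px\ell)^2}+\st{h^2\,\tilde h\,u^{k+1}} .
$$
By \eqref{bern}, \eqref{two} and \eqref{three} we conclude that $a\lesssim\ve^4+\ve^{1/2}\cB$.

\smallskip
\emph{The second term.} Fix $z$, let $\alpha(\zeta)=\int_{-\infty}^{\zeta}\chi^2(\zeta'-z)\,d\zeta'$, and consider
$$
W(X,\zeta,t)=w(X+\zeta/2,t)\,\overline{w(X-\zeta/2,t)},\qquad
\cM=-\iint\alpha(\zeta)\,\mathrm{Im}(\overline W\,\partial_XW)\,dXd\zeta .
$$
With $\rho=|w|^2$ and $\pi=\mathrm{Im}(\bar w\,\px w)$ one has
$$
\cM=\iint\alpha(x-y)\big[\rho(x)\pi(y)-\pi(x)\rho(y)\big]dxdy=O(\ve^4).
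$$
By \eqref{err} and Lemma \ref{L3}, the nonlinear terms contribute to $\int_I\frac{d}{dt}\cM\,dt$ at most a constant times
$$
\ve^2\cB+\st{h^4u^k}\lesssim\ve^{1/2}\cB .
$$

The linear part of the equation for $W$ is $\partial_tW+\frac14\partial_X^3W+3\partial_X\partial_\zeta^2W=0$. Take the Fourier transform in $X$ and set $V=\partial_XW$. We find that the linear contribution to $d\cM/dt$ is
$$
6\iint\dot\alpha(\zeta)\,\mathrm{Im}(\overline V\partial_\zeta V)\,dXd\zeta=6\iint\mathrm{Im}(\overline Y\partial_\zeta Y)\,dXd\zeta,\qquad Y=\chi(\zeta-z)V .
$$
The frequencies of $V$ in the variable $\zeta$ lie in $[1/4L,4]$, so those of $Y$ lie in $[1/8L,5]$. By Plancherel's theorem and Bernstein's inequality, the last integral is
$$
\gtrsim\|Y\|^2_{L^2_{X,\zeta}}\gtrsim\|V(\cdot,z,t)\|_2^2=\|\px(w\,\tau_{-z}\bar w)\|_2^2 .
$$
Integrating in time, we bound the second term in $B_1$ by $\ve^4+\ve^{1/2}\cB$ as well.

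\smallskip
Finally, in both steps we may use instead of admissibility the last assertion of Lemma \ref{L3}, that is, take $F=F^\sharp=0$ and $G\prec u^{k+2}$ in \eqref{err}. The errors are then $\lesssim\ve^2\|u\|_{L^{k+2}_{x,t}}^{k+2}$. This completes the proof of \eqref{main}. \qed

\section{Proof of the space-time bound}

In this section we consider case (D). We prove the following estimate, which does not involve the length of $I$.

\begin{proposition}\label{P2}
Assume \eqref{small}, $\cB\leq1$ and $\|u_0\|_2^2\leq\Lambda$, where $\Lambda\geq2$. Then
$$
\|u\|_{L^6_tL^\infty_x}+\|u\|_{L^k_tL^\infty_x}+\|u\|^{k+2}_{L^{k+2}_{x,t}}\lesssim\Lambda^{C},\qquad C=C(k).
$$
\end{proposition}

Summing \eqref{str} over $N>1$ we get
\begin{equation}\label{tail}
\|u_{>1}\|_{L^q_tL^\infty_x}\lesssim1,\qquad 6\leq q\leq3k/2 .
\end{equation}
Let $v=u_{\leq1}$ and $y(t)=\|v(t)\|_\infty$. By \eqref{bern} we have $y\leq1$. In view of \eqref{tail} and the conservation of the $L^2$-norm, it suffices to show that
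\begin{equation}\label{goal}
\|y\|_{L^6(I)}\lesssim\Lambda^C .
\end{equation}
We shall deduce this from two inequalities for the function $y$.

\begin{lemma}\label{L4}
For every interval $I'\subset I$,
\begin{equation}\label{mor}
\int_{I'}y^{2k+4}\,dt\lesssim\Lambda\,(1+|I'|)^{1/3}.
\end{equation}
\end{lemma}

\begin{proof}
For $R\geq1$ let $\chi_R=R^{-1}\chi^2(\cdot/R)$, and write $\av f=\int\chi_R(x-a)f(x)\,dx$, which is a function of $a$. We apply \eqref{inter} with $\rho=v^2$, $\rho'=H$ and $\dot\alpha=\chi_R*\chi_R$.

The functional is $O(\Lambda)$. The frequencies of $\dot\alpha$ lie in $[-\delta/2,\delta/2]$, so the terms $F^\sharp$ do not contribute. Since $v^2,H\prec u^2$, the remaining errors are $\lesssim\st{h^2u^{k+2}}+\Lambda\cB\lesssim\Lambda$. Hence
\begin{equation}\label{mor1}
\int_{I'}\int\big(\av{v^2}\av K-\av J\av H\big)\,da\,dt\lesssim\Lambda .
\end{equation}

We bound the integrand from below, following \cite{Tao}. Let $\omega=(p+3)/(p+1)$. Since $\omega^2\leq3$, the quadratic form
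$$
\mathcal Q(f,g)=\tfrac32f^2+\omega fg+\tfrac12g^2
$$
is a sum of two squares. We have the identities
$$
p\,v^{p-1}v_x^2=-v_{xx}v^p+\tfrac1{p+1}(v^{p+1})_{xx},\qquad -vv_{xx}=v_x^2-\tfrac12(v^2)_{xx}.
$$
Since $\omega\leq2$ and $p-1$ is even, the first one gives
$$
K\geq\mathcal Q(-v_{xx},v^p)+\tfrac{\omega}{p+1}(v^{p+1})_{xx}.
$$
The second one and the Cauchy-Schwarz inequality give
$$
\av{v^2}\av{\mathcal Q(-v_{xx},v^p)}\geq\mathcal Q\big(\av{v_x^2}-\tfrac12\av{(v^2)_{xx}},\,\av{v^{p+1}}\big).
$$
On the other hand,
$$
\av J\av H=\mathcal Q\big(\av{v_x^2},\av{v^{p+1}}\big)-\frac{(p-1)^2}{2(p+1)^2}\av{v^{p+1}}^2 .
$$
Therefore, for some $c>0$,
$$
\av{v^2}\av K-\av J\av H\geq c\av{v^{p+1}}^2-C|\av{(v^2)_{xx}}|\av{e(v)}-C\av{v^2}|\av{(v^{p+1})_{xx}}| .
$$

Since $\|\chi_R''\|_\infty\lesssim R^{-3}$, the integral in $a$ of the last two terms is $O(\Lambda R^{-3})$. By Bernstein's inequality, $|v|\geq y/2$ on an interval of length $\sim1$. Hence $\int\av{v^{p+1}}^2da\gtrsim R^{-1}y^{2p+2}$. Inserting this in \eqref{mor1} we get
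$$
\int_{I'}y^{2k+4}dt\lesssim\Lambda\,(R+|I'|R^{-2}),
$$
and we choose $R=(1+|I'|)^{1/3}$.
\end{proof}

The second inequality comes from Duhamel's formula. Put $\Omega(t)=(1+|t|)^{-1/2}$. Van der Corput's lemma on dyadic pieces, and the Strichartz estimate of \cite{KPV0}, give respectively
$$
\|\px P_{\leq1}U(t)f\|_\infty\lesssim\Omega(t)\|f\|_1,\qquad \|U(t)f\|_{L^6_tL^\infty_x(\R^2)}\lesssim\|f\|_2 .
$$
Moreover, since $k\geq6$ and $y\leq 1$,
$$
\|u^p\|_{L^1_x}\leq\Lambda\|u\|_{L^\infty_x}^{k-1}\lesssim\Lambda\big(y^5+\|u_{>1}\|^{k-1}_{L^\infty_x}\big).
$$
For $t_0\in I$ and $t\in\R$ define
$$
g_{t_0}(t)=\|U(t-t_0)v(t_0)\|_\infty+C\Lambda\int_I\Omega(t-t')\|u_{>1}(t')\|_\infty^{k-1}dt' .
$$
Convolution with $\Omega$ maps $L^{3/2}$ into $L^6$, and \eqref{tail} applies with $q=3(k-1)/2$. So $\|g_{t_0}\|_6\lesssim\Lambda$. Also, $g_{t_0}(t)\lesssim g_{t_0}(t')$ if $|t-t'|\leq1$, because $U(t-t')P_{\leq2}$ is then uniformly bounded on $L^\infty$.

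Replacing $\Lambda$ by a large constant multiple, we may assume that $\Lambda$ is large, that \eqref{mor} holds with constant one, and that
\begin{equation}\label{duh}
y(t)\leq g_{t_0}(t)+\Lambda\int_{t_0}^t\Omega(t-t')\,y^5(t')\,dt'\quad(t\geq t_0),\qquad\|g_{t_0}\|_6\leq\Lambda .
\end{equation}

\underline{Proof of Proposition \ref{P2}}:

Let $\eta=\Lambda^{-20}$. The exponents $C$ below depend only on $k$.

\smallskip
\emph{Step 1.} We claim that for any interval $I'=[t_0,t_1]\subset I$,
\begin{equation}\label{quiet}
\min\big\{\|y\|_{L^{2k+4}(I')},\|y\|_{L^\infty(I')}\big\}\leq\eta\quad\Longrightarrow\quad\|y\|_{L^6(I')}\leq2\Lambda .
\end{equation}
Indeed, let $X(t)=\|y\|_{L^6(t_0,t)}$. By \eqref{duh} and H\"older's inequality,
$$
X(t)\leq\Lambda+C\Lambda\|y\|^5_{L^{15/2}(t_0,t)}\leq\Lambda+C\Lambda\,\eta\,(1+X(t))^4 .
$$
The claim follows by continuity.

By \eqref{mor}, any $I'\subset I$ splits into at most $\Lambda^C(1+|I'|)^{1/3}$ intervals to which \eqref{quiet} applies. So $\int_{I'}y^6\leq\Lambda^C(1+|I'|)^{1/3}$, and by H\"older's inequality
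\begin{equation}\label{49}
\int_{I'}y^5\,dt\leq\Lambda^C(1+|I'|)^{4/9}.
\end{equation}

\emph{Step 2.} The point of \eqref{49} is that $4/9<1/2$. Summing it over dyadic intervals, we can fix $1\leq\tau\leq\Lambda^C$ such that for all $t$
$$
\Lambda\int_{I\cap(-\infty,t-\tau)}\Omega(t-t')\,y^5(t')\,dt'\leq\Lambda^{C}\tau^{-1/18}\leq\eta/4 .
$$
Again by \eqref{49}, we can then fix an integer $n\leq\Lambda^C$ with the following property. Among any $n$ consecutive subintervals of $I$ of length $\tau$, there is one on which $\Lambda\int y^5\leq\eta/4$.

Let $g=g_{t_0}$ with $t_0=\inf I$. Since $g$ varies slowly and $\|g\|_6\leq\Lambda$, the set $\{g>\eta/4\}$ is covered by $\Lambda^C$ intervals of length one. As $y\leq1$, it suffices to prove that $\int_{I'}y^6\leq\Lambda^C$ for each component $I'$ of the rest of $I$. This is clear if $|I'|\leq n\tau$.

Otherwise there is $t_1\in I'$, within distance $n\tau$ of the left endpoint of $I'$, such that $\Lambda\int_{t_1-\tau}^{t_1}y^5\leq\eta/4$. For $t\in I'$ with $t\geq t_1$, \eqref{duh} now gives
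$$
y(t)\leq\frac34\eta+\Lambda\int_{t_1}^t\Omega(t-t')\,y^5(t')\,dt' .
$$
As long as $y\leq\eta$ on $[t_1,t]$, we can use \eqref{quiet} and $\Omega\in L^{5/2}$ to bound the last term by
$$
C\Lambda\Big(\int_{t_1}^ty^{25/3}\Big)^{3/5}\leq C\Lambda\,\eta^{7/5}(2\Lambda)^{18/5}\leq\eta/8 .
$$
By continuity, $y\leq\eta$ on all of $I'\cap[t_1,\infty)$. Then \eqref{quiet} gives $\int_{I'}y^6\leq n\tau+(2\Lambda)^6$. This proves \eqref{goal}. \qed

\section{Proofs of Theorem \ref{T1}, Theorem \ref{T2} and Theorem \ref{T3}}

By the symmetry $(x,t)\mapsto(-x,-t)$ we only consider positive times. We first prove a priori bounds for $u_0\in H^\infty(\R)$. For such data the solution is global and smooth, by the conservation laws and Theorem A.

In both cases (D) and (F) we have
\begin{equation}\label{coer}
E(u_{\leq N}(t))\simeq\int e(u_{\leq N}(t))\,dx .
\end{equation}
In case (F) this follows from $\|u_{\leq N}(t)\|_2\leq m\|Q\|_2$ and Weinstein's inequality \cite{We},
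$$
\int f^6\,dx\leq3\big(\|f\|_2/\|Q\|_2\big)^4\int(\px f)^2dx .
$$

Let $A_0=1+\|u_0\|_{H^s}$. By Sobolev's embedding and interpolation, $\int f^{k+2}\lesssim\|f\|^k_{\dot H^{s_k}}\|\px f\|_2^2$. Since $s<1$, it follows that
\begin{equation}\label{data}
\sum_{N\geq1}\Theta_N^2\lesssim A_0^{k+2},\qquad\text{where}\quad\Theta_N^2=N^{-2(1-s)}\int e(P_{\leq N}u_0)\,dx .
\end{equation}
We write $\cB_N=\sup_{M\geq N}M^{3\sigma}B_M$, so that $\cB(u^{(N)})=N^{-3\sigma}\cB_{\delta_0N}$.

\begin{lemma}\label{L5}
Let $\gamma>0$, $T\geq1$ and $I=[0,T]$. There is $C_*=C_*(k,s,m,\gamma)$ with the following property. Let $N_1\geq C_*A_0^{C_*}$ be dyadic, and in case {\rm(F)} assume also that $N_1\geq T^\gamma$. Then
\begin{equation}\label{concl}
\cB_{\delta_0N_1}\leq\tfrac12,\qquad N^{2\sigma}\ve_N^2\lesssim\Theta_N^2+N^{-\sigma}\quad\text{for }N\geq N_1 ,
\end{equation}
and $u^{(N)}$ satisfies \eqref{small} for $N\geq N_1$. In case {\rm(D)} one has in addition
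\begin{equation}\label{concl2}
\|u\|_{L^6_tL^\infty_x}+\|u\|_{L^k_tL^\infty_x}+\|u\|^{k+2}_{L^{k+2}_{x,t}}\leq N_1^{C(k)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $A=C_1A_0^{(k+2)/2}$, with $C_1=C_1(k,s,m)$ large. Assume that on $I=[0,T']$, with $T'\leq T$,
\begin{equation}\label{boot}
\sup_{N\geq N_1}N^\sigma\ve_N\leq A,\qquad\cB_{N_1}\leq1 .
\end{equation}
We shall prove the conclusions of the lemma on $[0,T']$. By \eqref{data}, they imply \eqref{boot} with both bounds divided by two. Since $u$ is smooth, both quantities in \eqref{boot} are continuous in $T'$, and the improved bounds hold for $T'=0$. So the lemma will follow by continuity.

Let $n\geq1$ be an integer to be chosen below, depending only on $k,s,\gamma$, and let $N_0=\delta_0^{\,n+1}N_1$. By \eqref{epsN} and \eqref{boot}, $\ve_N\leq C_nAN^{-\sigma}$ for all $N\geq\delta_0N_0$. If $C_*$ is large, then for each $N\geq N_0$ the solution $u^{(N)}$ satisfies \eqref{small} with $\ve=C_n'AN^{-\sigma}$. The first bound in \eqref{main} gives
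$$
N^{3\sigma}B_N\leq C_n''\big(A^4N^{-\sigma}+A^{1/2}N^{-\sigma/2}\,\cB_{\delta_0N}\big),\qquad N\geq N_0 .
$$
Put $\theta=N_1^{-\sigma/4}$. If $C_*$ is large, then $\theta\leq1/8$ and
\begin{equation}\label{rec}
\cB_N\leq\theta+\theta\,\cB_{\delta_0N},\qquad N\geq N_0 .
\end{equation}

Let
$$
\Gamma=\max\{N^{3\sigma}B_N:\ N_0\leq N\leq N_0/\delta_0\}.
$$
Using \eqref{rec} at $N=N_0/\delta_0$ we get $\cB_{N_0}\leq\Gamma+\theta+\theta\cB_{N_0}$. As $\cB_{N_0}$ is finite, it follows that $\cB_{N_0}\leq2\Gamma+1$. Iterating \eqref{rec} $n$ times we arrive at
\begin{equation}\label{iter}
\cB_{\delta_0N_1}\leq2\theta+\theta^n(2\Gamma+1).
\end{equation}

It remains to bound $\Gamma$ by a power of $N_1$ whose exponent does not depend on $n$.

In case (F), the second bound in \eqref{main} gives $B_N\lesssim1+N^3T$ for $N\geq N_0$. Hence $\Gamma\leq N_1^{7+1/\gamma}$.

In case (D), let $N_2=N_1/\delta_0$. Then $\cB(u^{(N_2)})\leq1$ by \eqref{boot}, and the square of the $L^2$-norm of $u^{(N_2)}$ is at most $N_2^{2s_k}A_0^2\leq N_1^2$. So Proposition \ref{P2} applies to $u^{(N_2)}$. Undoing the scaling we get \eqref{concl2}. Then the third bound in \eqref{main} gives $\Gamma\leq N_1^{C(k)}$.

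In both cases we can now choose $n$ so that the right hand side of \eqref{iter} is at most $1/2$. Finally, for $N\geq N_1$ we apply \eqref{incr} to $u^{(N)}$ and use \eqref{coer}. This yields
$$
N^{2\sigma}\ve_N^2\lesssim\Theta_N^2+N^{-\sigma}\cB_{\delta_0N},
$$
with a constant independent of $C_1$ and $n$, and \eqref{concl} follows.
\end{proof}

\underline{Proofs of Theorem \ref{T1} and Theorem \ref{T2}}:

Take the smallest $N_1$ allowed in Lemma \ref{L5}, with $\gamma=1$ in case (D). We use \eqref{bern}, \eqref{data} and \eqref{concl} for $N\geq N_1$, and the conservation of the $L^2$-norm for $N<N_1$. This gives
\begin{equation}\label{env}
\sum_{N\geq1}N^{2s}\sup_{0\leq t\leq T}\|u_N(t)\|_2^2\lesssim N_1^{2s}A_0^2+A_0^{k+2}\lesssim N_1^{4}.
\end{equation}
In case (D), $N_1$ is bounded by a power of $2A_0$ and does not depend on $T$. In case (F), $N_1\leq C\,T^\gamma$ with $\gamma>0$ arbitrary. So the estimates stated in both theorems hold for smooth solutions.

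Now let $u_0\in H^s(\R)$, and consider the solutions with data $P_{\leq M}u_0$. They satisfy the above bounds uniformly in $M$. By repeated use of Theorem A, the solution with data $u_0$ is global, and it is their limit in $C([0,T]:H^s(\R))$ for every $T$. The bounds \eqref{concl2} and \eqref{env} pass to the limit. Continuous dependence on the data also follows from Theorem A.

It remains to prove scattering in case (D), where \eqref{concl2} and \eqref{env} hold with $T=\infty$. By Duhamel's formula, for $t<t'$,
$$
\|U(-t')u_{\leq N}(t')-U(-t)u_{\leq N}(t)\|_2\lesssim N\|u_0\|_2\int_t^{t'}\|u(t'')\|_\infty^k\,dt'' .
$$
Thus $U(-t)u_{\leq N}(t)$ converges in $H^s(\R)$ as $t\to\infty$, for each $N$. By \eqref{env}, $\sup_{t\geq0}\|u_{>N}(t)\|_{H^s}\to0$ as $N\to\infty$. Hence $U(-t)u(t)$ converges in $H^s(\R)$. \qed

\medskip
\underline{Proof of Theorem \ref{T3}}:

The functions $P_{\leq M}u_0$ converge to $u_0$ in $Z_{s,r}$, so we first consider smooth data. Let $T\geq1$ and let $N_1$ be as in the previous proof. We observe that
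\begin{equation}\label{flux}
\|u\|_{L^{k+2}_{x,t}}^{k+2}\lesssim T\,N_1^C .
\end{equation}
In case (D) this is contained in \eqref{concl2}. In case (F) we have
$$
\|u\|_{L^6_{x,t}}^6\lesssim\int_0^T(1+\|u(t)\|_\infty^6)\,dt .
$$
We then use Bernstein's inequality for $u_{\leq N_1}$, and \eqref{str}, \eqref{concl} for $u_{>N_1}$.

For $N\geq N_1$ let $v=u_{\leq N}$ and $X_N=TN^2$. Apply \eqref{laws} and Lemma \ref{L3} to $u^{(N)}$ and undo the scaling. We obtain
$$
(\partial_t+\px^3)v^2=\px(J+F)+G,\qquad F\prec u^{k+2},\qquad\|G\|_{L^1_{x,t}}\lesssim N^{-2s_k-3\sigma}=N^{-2s-\sigma}.
$$
Let $\varphi$ be smooth, with $0\leq\varphi\leq1$, $\varphi=0$ for $|x|\leq1/2$ and $\varphi=1$ for $|x|\geq1$. Multiplying by $\varphi(x/X_N)$ and integrating, we get
$$
\begin{aligned}
\sup_{0\leq t\leq T}\int_{|x|\geq X_N}u^2dx\lesssim{}&\int_{|x|\geq X_N/2}u_0^2\,dx+\sup_{0\leq t\leq T}\|u_{>N}(t)\|_2^2\\
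&+N^{-2s}\big(N^{2\sigma}\ve_N^2+N^{-\sigma}\big)+N^{-2}N_1^C .
\end{aligned}
$$
Here we have used \eqref{epsN} for the term $J$, and \eqref{flux} for the term $F$.

Since $2r\leq s<1$, we have $X_N^{2r}\leq T^{2r}N^{2s}$. We multiply by $X_N^{2r}$ and sum over dyadic $N\geq N_1$. By \eqref{data}, \eqref{concl} and \eqref{env},
\begin{equation}\label{wt}
\sum_{N\geq N_1}X_N^{2r}\sup_{0\leq t\leq T}\int_{|x|\geq X_N}u^2\,dx\lesssim\|\,|x|^ru_0\|_2^2+T^{2r}N_1^C .
\end{equation}
This inequality passes to the limit, so it holds for all $u_0\in Z_{s,r}$. It shows that the tails of $|x|^ru(t)$ are small in $L^2(\R)$, uniformly on $[0,T]$. Hence $u\in C([0,T]:Z_{s,r})$.

The region $|x|\leq X_{N_1}$ contributes at most $(TN_1^2)^{2r}\|u_0\|_2^2$ to $\|\,|x|^ru(t)\|_2^2$. Together with \eqref{wt} this gives
$$
\sup_{0\leq t\leq T}\|\,|x|^ru(t)\|_2\lesssim\|\,|x|^ru_0\|_2+T^rN_1^C ,
$$
where the exponent $C$ depends only on $k$. The stated rates follow from the size of $N_1$ in the two cases. \qed

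\end{document}
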